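# Fermi Liquid Parameters and Free Energy of the Anderson Model from a Linear Differential Equation

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the partition function of the wide band Anderson impurity model, for any interaction, level position, magnetic field and temperature, is the Wronskian of two solutions of a single second order linear differential equation with elementary coefficients. The derivation starts from the microscopic model and does not use the Bethe ansatz. The temperature plays the part of Planck's constant in the equation. The leading WKB term gives the ground state energy and the renormalized parameters of the Fermi liquid Hamiltonian in closed form, and the higher terms give the free energy to all orders in $T$.

# 1 Introduction

The renormalization group explains why a Fermi liquid can be described by a few parameters, but it does not usually supply their values. Hewson [1] identified the low energy Hamiltonian of the Anderson impurity model as a renormalized copy of the model itself. Its impurity part is

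$$\tilde H_d=\sum_\sigma\tilde\epsilon_\sigma\tilde n_\sigma+\tilde U:\!\tilde n_\uparrow\tilde n_\downarrow\!:, \tag{1}$$

and the quasiparticle levels have widths $\tilde\Delta_\sigma$. He showed that mean field theory for this Hamiltonian is the Landau theory, and developed an expansion in $\tilde U$ for the corrections. The parameters themselves were taken from the Bethe ansatz solution of the symmetric model in zero field.

The theory has since been carried to the next order in the excitation energy, for any filling and field, by Mora et al. [2], Filippone et al. [3], and Oguri and Hewson [4]. Here too the input consists of ground state occupations and their derivatives, which must be found by other means. The numerical renormalization group provides them [5], and approximate flow equations have been devised for the same purpose [6].

The Bethe ansatz [7] is exact but implicit. At $T=0$ it gives coupled integral equations. These have been solved by the Wiener–Hopf method in zero field and at particle-hole symmetry, and are otherwise treated numerically [3]. At finite temperature it gives an infinite set of nonlinear integral equations. Embedding the impurity in a Hubbard chain [8] offers a route to a finite set, which is still nonlinear.

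More is known when charge fluctuations are absent. Lesage and Saleur [9] found all the irrelevant couplings of the Kondo model. Bazhanov, Lukyanov and Tsvelik [10] expressed the free energy of the Kondo and Coqblin–Schrieffer models through an ordinary differential equation, and Gaiotto, Lee and Wu [11] proposed such equations for further exchange models. These are instances of the correspondence between differential equations and integrable models discovered by Dorey and Tateo [12].

We obtain here an equation of this kind for the Anderson model at finite $U$, where to our knowledge none has been given. It covers the empty orbital, mixed valence, local moment and Fermi liquid regimes and all the crossovers between them. The result is stated in equations (12)–(14). It leads to the closed expressions (42)–(47) for the parameters of (1).

The strategy of the proof is that of Bazhanov, Lukyanov and Zamolodchikov [13]: two functions are identified by showing that they obey the same functional relations and growth conditions. Our relations are analogues of the quantum Wronskian and fusion relations of the Hubbard chain [14], but we derive them directly from the impurity model. Sections 2 to 5 contain the proof, and sections 6 and 7 the consequences for Fermi liquid theory.

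# 2 The partition function of the impurity model

We put $\xi=\epsilon_d+U/2$, $\xi_\uparrow=\xi-h$ and $\xi_\downarrow=\xi+h$, where $h=g\mu_{\rm B}H/2$. Up to a constant, the Hamiltonian of the isolated impurity is

$$H_d=\sum_\sigma\xi_\sigma(n_\sigma-\tfrac12)+U(n_\uparrow-\tfrac12)(n_\downarrow-\tfrac12). \tag{2}$$

We keep $\xi$ and $h$ real and fixed, and the constants in our estimates may depend on them. The interaction $U$ and the hybridization width $\Delta$ may be complex. Until section 6 we measure energies in units of $2\pi T$, with $k_{\rm B}=1$. Imaginary time then runs from $0$ to $2\pi$, and the Matsubara frequencies $\omega$ are the half-odd integers.

Eliminating the conduction electrons, with an integer frequency cut-off $M$, gives

$$Z_M={\rm Tr}\,{\cal T}\exp\Big(-\int H_d\,d\tau-\Delta\sum_\sigma\iint d^\dagger_\sigma(\tau)k_M(\tau-\tau')d_\sigma(\tau')\,d\tau\,d\tau'\Big), \tag{3}$$

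$$k_M(\tau)=\frac1{2\pi}\sum_{|\omega|<M}(-i\,{\rm sgn}\,\omega)e^{-i\omega\tau}=-\frac{1-\cos M\tau}{2\pi\sin(\tau/2)}. \tag{4}$$

The kernel has one sign on $(0,2\pi)$, so $\int|k_M|d\tau=(2/\pi)\sum_{0<\omega<M}\omega^{-1}$. The expansion of (3) in $\Delta$ therefore converges to an entire function of $\Delta$ and $U$, bounded by

$$B_M=4\exp\Big(\pi|\xi_\uparrow|+\pi|\xi_\downarrow|+\frac\pi2|{\rm Re}\,U|+8|\Delta|\sum_{0<\omega<M}\frac1\omega\Big). \tag{5}$$

If further operators are inserted in the trace, this bound is multiplied by their norms.

We remove the cut-off by defining

$$Z=\lim_{M\to\infty}M^{-4\Delta}Z_M. \tag{6}$$

For $U=0$ each spin contributes to $Z_M$ the factor $2\cosh\pi\xi_\sigma\prod_{0<\omega<M}[(\omega+\Delta)^2+\xi_\sigma^2]/[\omega^2+\xi_\sigma^2]$. For $\Delta=0$ there are just four levels. In these two cases $Z$ equals, respectively,

$$F_0(\Delta)=\prod_\sigma\frac{2\pi}{\Gamma(\frac12+\Delta+i\xi_\sigma)\Gamma(\frac12+\Delta-i\xi_\sigma)}, \tag{7}$$

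$$G_0(U)=2e^{\pi U/2}\cosh2\pi h+2e^{-\pi U/2}\cosh2\pi\xi. \tag{8}$$

To see that the limit exists in general we use the expansion in $U$,

$$\frac{Z_M}{Z_M|_{U=0}}=\sum_n\frac{(-U)^n}{n!}\int d^n\tau\prod_\sigma\det\big[{\cal G}_\sigma(\tau_j-\tau_l)\big]_{j,l=1}^n, \tag{9}$$

$${\cal G}_\sigma(\tau)=\frac1{2\pi}\sum_\omega\frac{e^{-i\omega\tau}}{-i\omega+\xi_\sigma-i\Delta s_M(\omega)}. \tag{10}$$

Here $s_M={\rm sgn}\,\omega$ for $|\omega|<M$, and $s_M=0$ otherwise. At $\tau=0$ the sum is taken symmetrically, which accounts for the subtractions of $\frac12$ in (2).

We need a determinant bound, a simple case of those studied in [15]. Away from the zeros of (7), ${\cal G}_\sigma$ is $\frac12{\rm sgn}\,\tau$ plus a remainder whose Fourier series converges absolutely, uniformly in $M$. Gram's inequality bounds the $k\times k$ minors of the remainder by ${\rm const}^k$. In a minor of the first part, we order the rows in time and subtract from each its predecessor. The columns were monotonic, so the moduli of all the entries now add up to at most $3k/2$. The minor is bounded by the product of its absolute row sums, and hence by $(3/2)^k$.

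Expansion in complementary minors now bounds the determinants in (9) by ${\rm const}^n$. The series converges for all $U$, uniformly in $M$, and we may take the limit term by term. The maximum principle in $\Delta$ extends the convergence to the zeros of (7). Thus $Z$ is entire in $\Delta$ and $U$. A flat conduction band of half-width $D$ would replace $s_M$ by $(2/\pi)\tan^{-1}(D/\omega)$. For $\Delta>0$ this gives the same limit of (9), so we are dealing with the usual wide band model.

We can now state the result. We regard $Z$ as a function $Z(a,b)$ of

$$a=\Delta+\tfrac i2U,\qquad b=\Delta-\tfrac i2U, \tag{11}$$

and consider, on $0<\theta<\pi$, the equation

$$\frac{d^2y}{d\theta^2}=\left[\frac{(1-\theta/\pi)a^2+(\theta/\pi)b^2-\frac14}{\sin^2\theta}+\xi_\uparrow^2+\xi_\downarrow^2-2i\xi_\uparrow\xi_\downarrow\cot\theta\right]y. \tag{12}$$

Both ends are regular singular points. We take the Frobenius solutions

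$$y_a=\frac{(2\theta)^{1/2+a}}{\Gamma(1+2a)}\,[1+{\rm O}(\theta)],\qquad \hat y_b=\frac{(2\pi-2\theta)^{1/2+b}}{\Gamma(1+2b)}\,[1+{\rm O}(\pi-\theta)]. \tag{13}$$

The gamma functions cancel the poles of the series coefficients, so both solutions are entire in the parameters. With the notation $[f,g]=\pi(f'g-fg')$, we shall prove that

$$\boxed{Z(a,b)=W(a,b),\qquad\text{where}\quad W(a,b)=[y_a,\hat y_b].} \tag{14}$$

For real $\Delta$ and $U$ the function $\hat y_b(\theta)$ is the complex conjugate of $y_a(\pi-\theta)$. The partition function is then $\pi\,d|y_a|^2/d\theta$ at $\theta=\pi/2$. The power series in $y_a$ converges for $|\theta|<\pi$, so its convergence at this point is geometric.

# 3 Functional relations from a pair of impurities

We first show that

$$Z(a,b)Z(-a,-b)-Z(a,-b)Z(-a,b)=-4\sin2\pi a\,\sin2\pi b, \tag{15}$$

and that

$$Z(a,-b)Z(b,c)=e^{2\pi ib}Z(a,b)Z(-b,c)\quad\text{if}\quad a^2+c^2=2b^2,\ \ 2b=1,2,3,\dots \tag{16}$$

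Changing the sign of $b$ exchanges $\Delta$ with $iU/2$, so these relations connect the expansion in the interaction with the expansion in the hybridization. By continuity it is enough to prove them for generic values of the free parameters.

We represent a product of partition functions by two impurities which scatter the same electrons one after the other. This is an imaginary time version of the cascaded systems of quantum optics [16]. Let $d$ and $d'$ have the same $\xi_\sigma$, interactions $U$ and $U'$, and widths $\Delta=v^2$ and $\Delta'=v'^2$. We define $Z^{(2)}_M$ as in (3), with $\Delta\,d^\dagger k_Md$ replaced by $(vd^\dagger+v'd'^\dagger)k_M(vd+v'd')$, and with $H_d$ replaced by

$$H_2=H_d+H_{d'}-ivv'\sum_\sigma(d^\dagger_\sigma d'_\sigma-d'^\dagger_\sigma d_\sigma). \tag{17}$$

The inverse free propagator is $-i\omega+\xi_\sigma$ plus the matrix

$$-i\begin{pmatrix}\Delta&2vv'\\0&\Delta'\end{pmatrix}\quad(0<\omega<M),\qquad i\begin{pmatrix}\Delta&0\\2vv'&\Delta'\end{pmatrix}\quad(-M<\omega<0). \tag{18}$$

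These matrices are triangular. For $U=U'=0$ the ratio of $Z_M^{(2)}$ to the product of the separate partition functions is therefore $\prod_\sigma\prod_{|\omega|>M}[1-\Delta\Delta'/(\xi_\sigma-i\omega)^2]$, which tends to 1.

The determinant bound of section 2 also applies to the expansion in $U$ and $U'$, because the discontinuous part of the propagator is diagonal in the impurity label. We may thus set $M=\infty$ in each term. The diagonal propagators are then those of the separate impurities.

Now shift the times of all the vertices on $d'$ by $\tau_0$. The integrals are unchanged, since the integrand is periodic in each time. By (18), both off-diagonal propagators contain only positive powers of $e^{i\tau_0}$. Averaging over $\tau_0$ removes every term in which they occur, and so

$$\lim_{M\to\infty}M^{-4(\Delta+\Delta')}Z^{(2)}_M=Z|_{\Delta,U}\;Z|_{\Delta',U'}. \tag{19}$$

We evaluate the left side in another basis. Write $d_\uparrow=(\gamma_1+i\gamma_2)/2$ and $d_\downarrow=(\gamma_3+i\gamma_4)/2$, with Majorana operators obeying $\gamma_j^2=1$, and likewise for $d'$. Then

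$$H_2=H_\xi-\tfrac14(U\Pi+U'\Pi')-\tfrac i2vv'Y,\qquad \Pi=\gamma_1\gamma_2\gamma_3\gamma_4,\qquad Y=\sum_j\gamma_j\gamma'_j, \tag{20}$$

where $H_\xi=\frac i2\xi_\uparrow(\gamma_1\gamma_2+\gamma_1'\gamma_2')+\frac i2\xi_\downarrow(\gamma_3\gamma_4+\gamma_3'\gamma_4')$ commutes with the other terms. The hybridization vertices are linear in the combinations $v\gamma_j+v'\gamma_j'$.

To obtain (15) we give the impurities the parameters $(a,b)$ and $(-a,-b)$, so that $U'=-U$ and we may take $v'=iv$. The vertices then contain only the annihilation operators $f_j=(\gamma_j+i\gamma_j')/2$. Let $N=\sum_jf_j^\dagger f_j$, and let $g_n$ be the sum of the products obtained from $f_1f_2f_3f_4$ by putting daggers on $n$ factors. Substituting $\gamma_j=f_j+f_j^\dagger$ and $\gamma'_j=-i(f_j-f_j^\dagger)$ gives

$$H_2=H_\xi-\tfrac12U(g_1+g_3)-i\Delta(N-2). \tag{21}$$

The operator $g_3$ maps the states with $N=1$ onto those with $N=3$, and $g_1$ is its inverse. Both vanish on the remaining states. For odd $N$ we therefore have $(H_2-H_\xi)^2=\lambda^2$, where $\lambda^2=U^2/4-\Delta^2=-(a^2+b^2)/2$. The term $H_\xi$ conserves $N$ and vanishes for $N=0$ and $N=4$.

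The state $N=4$ cannot be entered and the state $N=0$ cannot be left. They occur in the trace only when there are no vertices, and contribute $2\cos4\pi\Delta$. The rest of that zeroth order term depends on $a$ and $b$ only through $\lambda^2$.

In every other term the vertices alternate between the transitions $3\to2$ and $2\to1$. Each such pair carries a factor $\Delta$ and is followed by a free evolution from $N=1$ to $N=3$, given by $\frac12Ue^{-\tau H_\xi}g_3\sinh(\lambda\tau)/\lambda$. These terms depend only on $\lambda^2$ and on $U\Delta=(a^2-b^2)/2i$. Hence $Z^{(2)}_M-2\cos2\pi(a+b)$ is even in $b$. Together with (19) this proves (15).

For (16) we take the parameters $(a,-b)$ and $(b,c)$, that is,

$$\Delta=\tfrac12(a-b),\quad iU=a+b,\quad\Delta'=\tfrac12(b+c),\quad iU'=b-c.$$

The condition $a^2+c^2=2b^2$ says that $U\Delta=U'\Delta'$. We define $\Delta_t=\Delta+\Delta'=(a+c)/2$ and $U_t=U\Delta/\Delta_t=(a-c)/2i$. We write $v=\Delta_t^{1/2}\cos\varphi$ and $v'=\Delta_t^{1/2}\sin\varphi$, with $\varphi$ complex, so that $U\cos^2\varphi=U'\sin^2\varphi=U_t$.

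The rotated operators

$$\mu_j=\gamma_j\cos\varphi+\gamma_j'\sin\varphi,\qquad\eta_j=-\gamma_j\sin\varphi+\gamma'_j\cos\varphi$$

obey the same anticommutation relations as the original ones. The expressions for $H_\xi$ and $Y$ keep their form, and the vertices contain only $\Delta_t^{1/2}\mu_j$. Let $e_n$ be the sum of the products obtained from $\mu_1\mu_2\mu_3\mu_4$ by changing $n$ factors $\mu_j$ to $\eta_j$. The term in $e_1$ cancels in the interaction, leaving

$$U\Pi+U'\Pi'=U_t(e_0+e_2)+(U'-U)\sin\varphi\cos\varphi\;e_3+(U+U'-3U_t)e_4. \tag{22}$$

We have $e_3=Ye_4$, $U'-U=2i\Delta_t$ and $U+U'=2U_t-2ib$. Therefore

$$H_2=H_\xi-\tfrac14U_t(e_0+e_2-e_4)+\tfrac i2be_4-\tfrac i2vv'Y(1+e_4). \tag{23}$$

The last term takes the states with $e_4=1$ into those with $e_4=-1$, and annihilates the latter. Everything else, including the vertices, commutes with $e_4$. The last term thus cannot contribute to the trace, and

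$$Z_M^{(2)}=e^{-i\pi b}X_++e^{i\pi b}X_-,$$

where $X_\pm$ depend on $a$ and $c$ but not on the sign of $b$. When $2b$ is an integer, reversing the sign of $b$ multiplies this expression by $e^{2\pi ib}=\pm1$. Together with (19) this proves (16).

# 4 The same relations for the Wronskian

Any four solutions of (12) satisfy

$$[f,g][u,w]=[f,u][g,w]-[f,w][g,u]. \tag{24}$$

The equation contains only $a^2$ and $b^2$, so $y_{-a}$ and $\hat y_{-b}$ are also solutions. From (13) we find $[y_a,y_{-a}]=2\sin2\pi a$ and $[\hat y_b,\hat y_{-b}]=-2\sin2\pi b$. Equation (24) then shows that $W$ obeys (15).

If $a^2+c^2=2b^2$, the shift $\theta\to\theta+\pi$ turns the equation with parameters $(a,b)$ into the one with parameters $(b,c)$. We continue the solutions of the latter from $(\pi,2\pi)$ to $(0,\pi)$, passing above $\theta=\pi$. Its solutions $y_{\pm b}$ become $ie^{\pm i\pi b}\hat y_{\pm b}$, and its solution $\hat y_c$ becomes some solution $w$ of (12). Thus

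$$W(\pm b,c)=ie^{\pm i\pi b}[\hat y_{\pm b},w].$$

For integer $2b$ the Wronskian of $\hat y_b$ and $\hat y_{-b}$ vanishes. Then (24) gives $[y_a,\hat y_{-b}][\hat y_b,w]=[y_a,\hat y_b][\hat y_{-b},w]$, which is (16) for $W$.

Next we evaluate $W$ for $b=\pm a$. In this case (12) is hypergeometric in $z=e^{2i\theta}$, with exponents $\pm ih$, $\frac12\pm a$ and $\pm i\xi$ at $z=0,1,\infty$. The solutions

$$\phi_\pm=\frac{e^{\pm2h\theta}(1-z)^{1/2+a}}{\Gamma(1\mp2ih)}\,{}_2F_1\big(\tfrac12+a\mp ih+i\xi,\ \tfrac12+a\mp ih-i\xi;\ 1\mp2ih;\ z\big) \tag{25}$$

are even in $a$, and $[\phi_+,\phi_-]=2\sinh2\pi h$. Put $1/q_\pm(a)=\Gamma(\frac12+a\mp ih+i\xi)\Gamma(\frac12+a\mp ih-i\xi)$. For ${\rm Re}\,a>0$, Gauss's formula gives $\phi_\pm\sim e^{\pm2h\theta}\Gamma(2a)q_\pm(a)(1-z)^{1/2-a}$ as $z\to1$. At the two ends $1-z\sim-2i\theta$ and $1-z\sim2i(\pi-\theta)$. It follows, for all $a$ and $b=\pm a$ by analytic continuation, that

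$$[y_a,\phi_\pm]=2\pi e^{i\pi(2a-1)/4}q_\pm(a),\qquad[\hat y_b,\phi_\pm]=-2\pi e^{\pm2\pi h-i\pi(2b-1)/4}q_\pm(b). \tag{26}$$

Substitution in (24) gives

$$W=\frac{2\pi^2e^{i\pi(a-b)/2}}{\sinh2\pi h}\left[e^{2\pi h}q_-(a)q_+(b)-e^{-2\pi h}q_+(a)q_-(b)\right], \tag{27}$$

with $h=0$ understood as a limit. For $b=a$ this is (7). For $b=-a$ we use $2\pi^2q_\mp(a)q_\pm(-a)=\cos2\pi(a\pm ih)+\cosh2\pi\xi$ and obtain $2e^{-i\pi a}\cosh2\pi h+2e^{i\pi a}\cosh2\pi\xi$, which is (8). So $W=Z$ whenever $U\Delta=0$.

# 5 Uniqueness of the solution

For either $Z$ or $W$, we write the expansion in $U$ as $\sum_nF_n(\Delta)U^n$ and the expansion in $\Delta$ as $\sum_nG_n(U)\Delta^n$. We shall show that each $G_n$ is of exponential type, and that for fixed $n$ and large argument

$$F_n(\Delta)/F_0(\Delta)={\rm O}(|\Delta|^{1/2})\qquad({\rm Re}\,\Delta\ge0), \tag{28}$$

$$G_n(U)={\rm O}\big(|U|^{1/2}e^{\pi|{\rm Re}\,U|/2}\big)\qquad(\arg U=\pm\pi/4,\ \pm3\pi/4). \tag{29}$$

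We begin with $Z$. For $\omega>0$ and ${\rm Re}\,z\ge0$ we have $|(\omega+z)^{-1}-\omega^{-1}|\le\min(\omega^{-1},|z|\omega^{-2})$. The propagator (10) is therefore ${\rm O}(\ln|\Delta|)$ uniformly in $\tau$, and (28) follows from (9).

For (29) we take $|\Delta|\le1/48$ and raise the cut-off one step at a time. Let $\omega=M+\frac12$, and let $d_\nu=(2\pi)^{-1/2}\int e^{i\nu\tau}d(\tau)d\tau$, with the conjugate definition of $d_\nu^\dagger$. Then $Z_{M+1}$ is obtained by inserting

$$\prod_\sigma\prod_{\nu=\pm\omega}\big(1+i\Delta\,{\rm sgn}\,\nu\;d^\dagger_{\nu\sigma}d_{\nu\sigma}\big)$$

under the time ordering in $Z_M$. We integrate by parts in the time of each inserted field in turn, gaining a factor $1/\omega$ each time. The derivative produces a commutator with $H_d$, together with jumps at the times of the other operators.

The jumps at the hybridization vertices add up to a convolution with $k_M$, which has no component at frequency $\nu$. The jump at another inserted field survives the time integration only if that field is the partner in the same bracket. It then replaces the second term of the bracket by $\Delta/\omega$. Contracting all pairs in this way gives $(1+\Delta/\omega)^4Z_M$.

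In the remaining terms at least one pair is not contracted. Each field of such a pair is commuted either with $H_d$ or with a commutator already formed, and so contributes at most a factor ${\rm O}(|U|/\omega)$. For $M\ge|U|\ge1$ we obtain

$$|Z_{M+1}-(1+\Delta/\omega)^4Z_M|\le{\rm const}\,|U|^2M^{-2}B_M. \tag{30}$$

After division by $\prod_{0<\omega<M}|1+\Delta/\omega|^4$, the bound $B_M$ is ${\rm O}(M^{1/4}e^{\pi|{\rm Re}\,U|/2})$. We use (5) at $M\approx|U|^2$ and sum (30) from there to infinity. This gives $Z={\rm O}(|U|^{1/2}e^{\pi|{\rm Re}\,U|/2})$ in every direction of the $U$ plane. Cauchy's estimate in $\Delta$ yields (29) and the exponential type.

For $W$ we put $\theta=2\tan^{-1}e^{-x}$ and $y=\psi\sqrt{\sin\theta}$. Then $\sin\theta={\rm sech}\,x$ and $\cos\theta=\tanh x$, and (12) becomes

$$\frac{d^2\psi}{dx^2}=V\psi,\qquad V=a^2-\frac{2i}\pi U\Delta\,\theta+(\xi_\uparrow^2+\xi_\downarrow^2+\tfrac14)\sin^2\theta-i\xi_\uparrow\xi_\downarrow\sin2\theta. \tag{31}$$

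The solutions (13) correspond to $\psi_R=e^{-ax}\sum_{m\ge0}c_me^{-mx}$, with $c_0=1$, and to a similar series $\psi_L=e^{bx}(1+\dots)$ in powers of $e^x$. Allowing for the normalization,

$$W=\frac{2\pi\,4^{a+b}}{\Gamma(1+2a)\Gamma(1+2b)}\,J,\qquad J=\psi_R\psi_L'-\psi_R'\psi_L. \tag{32}$$

Suppose that $r=|\Delta|+|U|$ is large and that one of $|\Delta|$, $|U|$ is at most 1. For ${\rm Re}\,x>0$ we have $V=a^2+\sum_{j\ge1}V_je^{-jx}$ with $V_j={\rm O}(j+r/j)$, and the recursion is $m(m+2a)c_m=\sum_jV_jc_{m-j}$. Choose $\rho\ge1$ such that $|m+2a|$ and $|m+2b|$ are at least $r/\rho$ for all $m\ge1$. Comparison with the recursion for the coefficients of an exponential gives

$$\sum_m|c_m|e^{-m/r}\le\exp\Big(\frac\rho r\sum_j\frac{|V_j|}je^{-j/r}\Big)=e^{{\rm O}(\rho)}. \tag{33}$$

Thus $\psi_R$ and $\psi_R'/r$ are bounded by $e^{{\rm O}(\rho)}|e^{-ax}|$ on the line ${\rm Re}\,x=2/r$. The corresponding bound holds for $\psi_L$ on ${\rm Re}\,x=-2/r$.

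We join these lines by a horizontal segment at ${\rm Im}\,x=\pm(\pi/2-1/r)$. It has length $4/r$, and $V={\rm O}(r^2)$ on it, so carrying $(\psi_L,\psi_L'/r)$ across it costs only a bounded factor. Since $a-b=iU$, the more favourable of the two signs gives

$$|J|\le r\,e^{{\rm O}(\rho)}e^{-\pi|{\rm Re}\,U|/2}. \tag{34}$$

If $|U|\le1$ and ${\rm Re}\,\Delta\ge0$ we can take $\rho$ bounded. Stirling's formula in (7) and (32) then shows that $W/F_0$ is bounded, and Cauchy's estimate gives (28).

If $|\Delta|\le1/48$, the reflection formula shows that the prefactor in (32) is ${\rm O}(|U|^{4|\Delta|-1}e^{\pi|{\rm Re}\,U|})$. On the four rays $\rho$ is bounded, which gives (29). On circles where $|U|$ is a half-odd integer we have $\rho={\rm O}(r)$, which gives the exponential type.

We can now complete the proof of (14). The entire function $Z-W$ vanishes for $U=0$ and for $\Delta=0$, so it is divisible by $a^2-b^2=2iU\Delta$. If it is not identically zero, there is a largest $n\ge1$ for which

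$$Z-W=(a^2-b^2)^nR(a,b) \tag{35}$$

with $R$ entire.

In (16) we put $a=(b^2+\delta)^{1/2}$ and $c=(b^2-\delta)^{1/2}$, subtract the relation for $W$ from that for $Z$, and take the coefficient of $\delta^n$. The terms containing $R(b,b)$ cancel, because $Z(b,-b)=e^{2\pi ib}Z(-b,b)$ by (8). Since $Z(b,b)\ne0$, the function $S(b)=R(b,-b)$ satisfies

$$S(b)=e^{2\pi ib}S(-b)\qquad(2b=1,2,3,\dots). \tag{36}$$

It follows that

$$\frac{S(b)-S(-b)}{\sin\pi b}\qquad\text{and}\qquad\frac{S(b)+S(-b)}{\cos\pi b}$$

are entire. Now $S$ is the difference of the two coefficients $G_n(U)$ divided by $(2iU)^n$, with $U=-2ib$. The two quotients are therefore of exponential type, and by (29) they tend to zero along the four diagonal rays. By the Phragmén–Lindelöf and Liouville theorems they vanish. Hence $R=0$ on the line $\Delta=0$.

The same subtraction in (15), at $b\to a$, now gives $R(a,a)F_0(-a)+R(-a,-a)F_0(a)=0$. So $R(a,a)/F_0(a)$ is odd. It has no poles for ${\rm Re}\,a\ge0$, and hence none at all. By (28) it tends to zero at infinity, so it vanishes, and $R=0$ on the line $U=0$ as well.

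Thus $R$ is divisible by $a^2-b^2$, contrary to the choice of $n$. This proves (14) for all values of the parameters.

# 6 The Fermi liquid fixed point and its corrections

We return to ordinary units and take $\Delta>0$ and $U>0$. Negative $U$ is covered by a particle-hole transformation of one spin, which exchanges $\xi$ and $h$. With the abbreviations $\hbar=2\pi T$ and $A=\Delta+iU/2$, equation (31) reads

$$\hbar^2\psi''=(p^2+\hbar^2w)\psi,\qquad w=\tfrac14\sin^2\theta. \tag{37}$$

In terms of $\kappa=A^2-2iU\Delta\theta/\pi$ and $t=e^{i\theta}$,

$$p^2=\kappa+(\xi_\uparrow^2+\xi_\downarrow^2)\sin^2\theta-i\xi_\uparrow\xi_\downarrow\sin2\theta=A^2+(1-t^2)\Big(\xi^2-\frac{h^2}{t^2}\Big)-\frac{2U\Delta}\pi\ln t. \tag{38}$$

We use the following form of the WKB theorem [17]. Suppose that an analytic potential approaches its limits exponentially at the ends of a path, that $p\neq0$ on the path, and that ${\rm Re}\int p\,dx$ increases along it from $-\infty$ to $\infty$. Then the solution which decays at either end is represented asymptotically, together with its derivative, by its WKB series along the whole path.

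Such a path always exists here. We have $dx=2dt/(1-t^2)$, and we let $t$ run from $-1$ to $1$ along the real axis, passing just above the origin. On the real axis ${\rm Im}\,p^2=U\Delta\,{\rm sgn}\,t$, so there is a root with ${\rm Re}\,p>0$. It tends to $A^*$ at $t=-1$ and to $A$ at $t=1$.

For $h\ne0$ we pass the origin on a small semicircle. There $p\approx i|h|/t$ joins the roots on the two sides, and $p\,dx\approx2|h|\,|d\arg t|$ has positive real part. For $h=0$ the root is large and nearly real close to the origin, and we use two short segments inclined at $45^\circ$. All integrals over $x$ or $\theta$ below are taken along this path, with this branch of $p$. The conditions survive small complex changes of $\xi_\sigma$, so the resulting expansions may be differentiated with respect to these parameters.

The WKB solutions are $P^{-1/2}\exp(\pm\int P\,dx/\hbar)$, where $P$ is a series in $\hbar^2$. The equation for $f=P^{-1/2}$ makes the functional $\frac12\int[f^{-2}+(p^2+\hbar^2w)f^2+\hbar^2f'^2]dx$ stationary, and the stationary value is $\int P\,dx$. Expanding about $f_0=p^{-1/2}$ gives

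$$\int(P-p)\,dx=\frac{\hbar^2}2\int(f_0'^2+wf_0^2)\,dx-\frac{\hbar^4}8\int\frac{(f_0''-wf_0)^2}{p^2}\,dx+\dots \tag{39}$$

The Wronskian of the normalized solutions is $J\sim(2|A|/\hbar)\exp(I/\hbar)$, where $I=\int(P-\Delta-\frac i2U\tanh x)\,dx$. When Stirling's series is used in (32) the prefactor cancels, and

$$\ln Z\sim\frac I\hbar-\frac4\hbar{\rm Re}\Big(A\ln\frac A{e\hbar}\Big)-\frac\hbar{12}{\rm Re}\,A^{-1}+\frac{\hbar^3}{1440}{\rm Re}\,A^{-3}-\dots \tag{40}$$

By (6) the impurity free energy is $\Omega=-T\ln Z-(2\Delta/\pi)\ln(D/\hbar)$, where $D=\hbar M$ is the cut-off energy. It therefore has an asymptotic expansion $E+\Omega_2T^2+\Omega_4T^4+\dots$ to all orders, with no odd powers and no logarithms. The ground state energy is

$$E=\frac2\pi{\rm Re}\Big(A\ln\frac A{eD}\Big)-\frac1{2\pi}\int_0^\pi\frac{p-\Delta-\frac i2U\cos\theta}{\sin\theta}\,d\theta. \tag{41}$$

The ground state occupations follow from $n_\sigma=\frac12+\partial E/\partial\xi_\sigma$:

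$$n_\sigma=\frac12-\frac1{2\pi}\int_0^\pi\frac{N_\sigma}p\,d\theta,\qquad N_\sigma=\xi_\sigma\sin\theta-i\xi_{-\sigma}\cos\theta. \tag{42}$$

On shrinking the indentation at $t=0$ we obtain real integrals for $n=n_\uparrow+n_\downarrow$ and, when $h\ne0$, for $m=n_\uparrow-n_\downarrow$:

$$n=1-\frac{2\xi}\pi\int_0^1{\rm Re}\Big(\frac1p\Big)dt,\qquad m={\rm sgn}\,h-\frac{2h}\pi\int_0^1{\rm Re}\Big(\frac1p\Big)\frac{dt}{t^2}. \tag{43}$$

The susceptibilities $\chi_{\sigma\sigma'}=-\partial n_\sigma/\partial\xi_{\sigma'}$ require only the two integrals

$$K_0=\frac1{2\pi}\int_0^\pi\frac{\sin\theta}{p^3}\,d\theta,\qquad K_1=\frac1{2\pi}\int_0^\pi\frac{\kappa\sin\theta}{p^3}\,d\theta. \tag{44}$$

For the diagonal elements we use $p^2-N_\sigma^2=\kappa+\xi_{-\sigma}^2$. For the off-diagonal element we integrate the term $\cos\theta/p$ by parts, using $\frac12\partial_\theta p^2=iN_\uparrow N_\downarrow-iU\Delta/\pi$. The result is

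$$\chi_{\sigma\sigma}=K_1+\xi_{-\sigma}^2K_0,\qquad\chi_{\uparrow\downarrow}=-\frac{U\Delta}\pi K_0. \tag{45}$$

The parameters of (1) are related to these quantities by the Friedel sum rule and the Ward identities [1][4][18], which state that

$$\cot\pi n_\sigma=\frac{\tilde\epsilon_\sigma}{\tilde\Delta_\sigma},\qquad\chi_{\sigma\sigma}=\tilde\rho_\sigma\equiv\frac{\tilde\Delta_\sigma/\pi}{\tilde\epsilon_\sigma^2+\tilde\Delta_\sigma^2},\qquad\chi_{\uparrow\downarrow}=-\tilde U\tilde\rho_\uparrow\tilde\rho_\downarrow. \tag{46}$$

The quasiparticle Hamiltonian is therefore given, for every level position and field, by

$$\tilde\Delta_\sigma=\frac{\sin^2\pi n_\sigma}{\pi(K_1+\xi_{-\sigma}^2K_0)},\qquad\tilde\epsilon_\sigma=\tilde\Delta_\sigma\cot\pi n_\sigma,\qquad\tilde U=\frac{U\Delta K_0}{\pi(K_1+\xi_\uparrow^2K_0)(K_1+\xi_\downarrow^2K_0)}. \tag{47}$$

The additional couplings introduced in [2][3][4] are first derivatives of $\chi_{\sigma\sigma'}$. They follow from (45) by differentiating under the integral sign.

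We turn to the thermal corrections. After an integration by parts, the coefficient of $\hbar^2$ in (39) is

$$\frac1{24}\int_0^\pi\left[\frac{3\sin\theta}p+\frac{\partial_\theta(\sin\theta\,\partial_\theta p^2)}{2p^3}\right]d\theta.$$

The Stirling term can be put in the same form, since $2{\rm Re}\,A^{-1}=-\int_0^\pi\partial_\theta(\cos\theta/p)\,d\theta$. Using $2p^2+\frac12\partial_\theta^2p^2=2\kappa+\xi_\uparrow^2+\xi_\downarrow^2$, we find

$$\Omega_2=-\frac\pi{12}\int_0^\pi\frac{2\kappa+\xi_\uparrow^2+\xi_\downarrow^2}{p^3}\sin\theta\,d\theta=-\frac{\pi^2}6(\chi_{\uparrow\uparrow}+\chi_{\downarrow\downarrow}). \tag{48}$$

This is the Fermi liquid relation between the specific heat and the susceptibilities, recovered without the use of (46). The first term beyond the Landau theory is

$$\Omega_4=\pi^3\left[\int\frac{(f_0''-wf_0)^2}{p^2}\,dx-\frac1{180}{\rm Re}\,A^{-3}\right]. \tag{49}$$

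Each further term is likewise a single integral of elementary functions plus a term of Stirling's series.

# 7 Scaling and the Kondo limit

Eliminating $K_0$ and $K_1$ from (45) gives

$$U\Delta(\chi_{\uparrow\uparrow}-\chi_{\downarrow\downarrow})=\pi(\xi_\uparrow^2-\xi_\downarrow^2)\chi_{\uparrow\downarrow}. \tag{50}$$

When $\xi h\ne0$ this determines the quasiparticle interaction from the two quasiparticle densities of states. In terms of the magnetization and the charge susceptibility $\chi_c=-\partial n/\partial\xi$, it reads

$$\left(\frac\partial{\partial\xi}+\frac{\pi\xi}{U\Delta}\,h\frac\partial{\partial h}\right)m=\frac{\pi\xi h}{U\Delta}\,\chi_c. \tag{51}$$

It was remarked in [1] that equations of the Callan–Symanzik type seem to be unavailable, because the renormalization point is tied to the Fermi level. Equation (51) is an exact equation of that form, with the level position as the running variable. When $\chi_c$ is negligible it says that $m$ depends only on $h\,e^{-\pi\xi^2/2U\Delta}$, which is Haldane's scaling law [19].

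Several known results provide independent checks. At $\xi=h=0$ we can use $p$ as the variable of integration in the derivatives of (42). With $u=U/\pi\Delta$ we find

$$\frac{\partial m}{\partial h}=\frac1{\pi\Delta}\int_{-\pi/2}^{\pi/2}e^{u(\pi^2/4-\phi^2)/2}\cos\phi\,d\phi=\frac2{\pi\Delta}\left[1+u+\Big(3-\frac{\pi^2}4\Big)u^2+\dots\right], \tag{52}$$

and the same expression with $u\to-u$ for $\chi_c$. This agrees with perturbation theory [18] and with the Bethe ansatz result [20]. At the same point the term of order $U^2$ in (41) is $-[\frac14-7\zeta(3)/4\pi^2]U^2/\pi\Delta$, which is Yamada's value [18]. As $U\to0$ there, (49) gives $7\pi^3/90\Delta^3$, as the Sommerfeld expansion requires.

As a further check we take the Kondo limit formally. The important region is then near $t=0$. We put $t=iz_0e^{s/2}$ and $\psi=e^{s/4}\Psi$, with $z_0=\exp[\pi(\Delta^2+\xi^2-U^2/4)/2U\Delta]$. For small $z_0$, with $h$ and $T$ of the order of $T_{\rm K}$, equation (37) reduces to

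$$(2\pi T)^2\frac{d^2\Psi}{ds^2}=\Big(\frac2\pi T_{\rm K}^2\,se^s-h^2\Big)\Psi,\qquad T_{\rm K}=\Big(\frac{U\Delta}2\Big)^{1/2}z_0. \tag{53}$$

This is the spin $\frac12$ equation of Bazhanov, Lukyanov and Tsvelik [10]. For $\xi=0$ the scale $T_{\rm K}$ is the Kondo temperature used in [1], including its prefactor.

The solution (14) applies to a wide flat band and to static properties. It fixes the coefficients of the low energy expansions in [2][3][4], but it does not give the spectral density at general frequencies. The factorization (19) depends on the hybridization being independent of energy, so the argument does not extend as it stands to the self-consistent impurity problem of the infinite dimensional Hubbard model.
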